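\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand\R{\mathbb R}
\newcommand\dd{\,\mathrm d}
\newcommand\ep{\varepsilon}
\newcommand\bu{\mathbf u}
\newcommand\bU{\mathbf U}
\newcommand\bP{\mathbf P}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cP{\mathcal P}
\newcommand\cH{\mathcal H}
\newcommand\step[2]{\smallskip\noindent{\bf Step #1:} \underline{#2}\ }
\numberwithin{equation}{section}

\title{\bf Sharp front asymptotics in hybrid reaction-diffusion systems with spatial heterogeneity:\\ logarithmic delay and convergence to the critical front}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
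\maketitle

\begin{abstract}
We study mutation-competition systems of KPP type in a one-dimensional periodic medium. These systems have no comparison principle. Griette and Matano located their fronts at $c^*t+o(t)$. We show that the front lies at $c^*t-\frac{3}{2\lambda^*}\ln t+O(1)$, and that the leading edge has an explicit asymptotic profile with a single limiting shift. This requires no additional hypothesis, and it holds for any number of species, for unequal diffusivities and for either sign of $c^*$. For the two-species epidemic model we then give explicit conditions under which the critical pulsating front is unique and attracts every solution with steep initial data. For constant coefficients these conditions hold whenever the two mutation rates differ by a factor smaller than $16$, however small they are, and the convergence is uniform in space.
\end{abstract}

\noindent{\small{\bf AMS subject classifications (2020).} 35K40, 35K57, 35B40, 35C07, 92D25.\\
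{\bf Keywords.} Non-cooperative system, periodic medium, Bramson correction, pulsating front.}

\section{Introduction}

This article concerns the position and the shape of the fronts generated by the system
\begin{equation}\label{two}
\left\{\begin{aligned}
u_t&=(\sigma(x)u_x)_x+\big(r_u(x)-\kappa_u(x)(u+v)\big)u+\mu_v(x)v-\mu_u(x)u,\\
v_t&=(\sigma(x)v_x)_x+\big(r_v(x)-\kappa_v(x)(u+v)\big)v+\mu_u(x)u-\mu_v(x)v,
\end{aligned}\right.\qquad t>0,\ x\in\R,
\end{equation}
whose coefficients are $L$-periodic and, except for $r_u,r_v$, positive. More generally, we treat systems for $d$ densities $\bu=(u_1,\dots,u_d)$:
\begin{equation}\label{sys}
\partial_tu_i=\partial_x(\sigma_i(x)\partial_xu_i)+\sum_{j}a_{ij}(x)u_j-u_i\sum_j\kappa_{ij}(x)u_j,\qquad \bu(0,x)=\bu_0(x).
\end{equation}

System \eqref{two} arises from an SIS model with a constant host population, in which $u$ and $v$ count the hosts infected by two strains that mutate into each other \cite{GR,GM1}. Mutation makes the system cooperative at low density, and the shortage of susceptible hosts makes it competitive at high density. Ordered initial data therefore need not produce ordered solutions.

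For constant coefficients, traveling waves and spreading speeds of such systems were studied by Griette and Raoul \cite{GR} and Girardin \cite{G1,G2}, among others. In the periodic case, Griette and Matano \cite[Theorems 2.6 and 2.9]{GM1} proved that solutions of \eqref{two} spread at the speeds predicted by the linearization at zero. Girardin \cite{G3} obtained spreading speeds for general systems in space-time periodic media. Pulsating waves are the subject of \cite{AG,GN,GM2}. The spreading theorems locate the front with an error $o(t)$. Convergence to a wave of minimal speed is described in \cite{G2} as an unproved and probably very difficult statement, even for constant coefficients.

Much finer results exist when a comparison principle is available. Bramson \cite{Br} found the delay $\frac3{2\lambda^*}\ln t$ for the scalar KPP equation. For scalar periodic equations, Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR} proved it up to $O(1)$, and Lubetzky, Thornett and Zeitouni \cite{LTZ} identified the shift for equations associated with branching Brownian motion. Hou, Ren and Song \cite{HRS} and Stavrianidi \cite{St} treated certain cooperative systems with constant coefficients. Without a comparison principle, Bouin, Henderson and Ryzhik \cite{BHR} obtained the delay up to $O(1)$ for the nonlocal KPP equation with rapidly decaying kernels. Avery and Scheel \cite{AS} and Avery \cite{Av} proved convergence to a pulled front for equations and systems with constant coefficients; they assume spectral stability of the front, and their initial data are close to it. We know of no result locating the fronts of \eqref{two} beyond the linear order for general periodic coefficients.

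We first determine the front position for \eqref{sys}, including the constant term at the leading edge, assuming only that zero is unstable. We then prove, for \eqref{two}, uniqueness of the critical pulsating front and convergence to it from arbitrary steep data. This second result requires one of three explicit conditions. Finally we make the convergence uniform in space for homogeneous and for rapidly oscillating coefficients.

Several ideas are borrowed. The moving Dirichlet boundary comes from \cite{HNRR}, and the use of self-similar barriers to trap the shift from Nolen, Roquejoffre and Ryzhik \cite{NRR}. As in \cite{BHR}, we use the upper bound to treat competition as a known linear absorption. The correctors are those of periodic homogenization \cite{BLP}. We combine these with a diffusive scaling limit, which removes the need for heat kernel estimates for the system and for a reference wave. For uniqueness, an energy argument replaces the sliding method.

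Section~\ref{s:main} contains the statements. Section~\ref{s:proof} proves them in the same order: eigenvalues and correctors in \ref{ss:eig}, the front position in \ref{ss:pos}, convergence to the critical front in \ref{ss:conv}, and uniform convergence in \ref{ss:unif}.

\section{Main results}\label{s:main}

The following hypothesis is in force throughout.

\begin{assumption}[Hybrid KPP system]\label{as}
The coefficients of \eqref{sys} are continuous and $L$-periodic, with $\sigma_i\in C^1(\R)$, $\sigma_i>0$, $\kappa_{ij}>0$, and $a_{ij}\ge0$ for $i\ne j$. The matrix $(\max_x a_{ij}(x))$ is irreducible.
\end{assumption}

This includes \eqref{two} under the assumptions of \cite{GM1}. Products, quotients and inequalities between vectors are componentwise, a dot denotes the scalar product, and a scalar $f$ is identified with $(f,\dots,f)$.

\subsection{Principal eigenvalues and critical exponents}

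Put $A=(a_{ij})$ and $\cL\bu=(\sigma\bu_x)_x+A\bu$, and let $\cL^*$ be the same operator with $A^T$ in place of $A$. For each $\lambda\in\R$, the Krein--Rutman theorem gives a unique number $k(\lambda)$ for which there are positive $L$-periodic vectors $\varphi^\lambda,\hat\varphi^\lambda$ satisfying
\[
\cL(e^{-\lambda x}\varphi^\lambda)=k(\lambda)e^{-\lambda x}\varphi^\lambda,\qquad
\cL^*(e^{\lambda x}\hat\varphi^\lambda)=k(\lambda)e^{\lambda x}\hat\varphi^\lambda .
\]
This eigenvalue is algebraically simple. Hence $k$ is analytic, and the eigenvectors can be normalized to depend analytically on $\lambda$ in the $C^2$ norm \cite{Ka}. The number $k(0)$ is called $\lambda_1^{per}$ in \cite{GM1}.

\begin{prop}[Critical exponents]\label{p:k}
We have $k''>0$ on $\R$. If $k(0)>0$, the minima
\[
c_R^*=\min_{\lambda>0}\frac{k(\lambda)}\lambda,\qquad c_L^*=\min_{\lambda>0}\frac{k(-\lambda)}\lambda
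\]
are attained at unique points $\lambda_R,\lambda_L$. Moreover $c_R^*=k'(\lambda_R)$, $c_L^*=-k'(-\lambda_L)$ and $c_R^*+c_L^*>0$.
\end{prop}

\subsection{Sharp propagation dynamics}

\begin{defi}[Steep initial data]
A bounded nonnegative $\bu_0$, not almost everywhere zero, is \emph{right-steep} if there are $C>0$ and $p>2$ such that
\[
\bu_0(x)\le Cx^{-p}e^{-\lambda_Rx}\quad\text{for }x\ge1 .
\]
It is \emph{front-like} if, in addition, $\liminf_{x\to-\infty}\min_iu_{0,i}(x)>0$. \emph{Left-steep} data are defined by reflection, with $\lambda_L$ in place of $\lambda_R$.
\end{defi}

\begin{thm}[Position of the front]\label{t:main}
Assume $k(0)>0$, let $\bu_0$ be right-steep, and put $D_R=k''(\lambda_R)/2$. There is $x_R\in\R$ such that, with
\[
X_R(t)=c_R^*t-\frac3{2\lambda_R}\ln t+x_R,\qquad z=x-X_R(t),
\]
the solution of \eqref{sys} has the following properties for every $i$.
\begin{itemize}
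\item[\rm(i)] At the leading edge,
\begin{equation}\label{edge}
\lim_{Y\to+\infty}\ \limsup_{t\to\infty}\ \sup_{z\ge Y}\left|\frac{u_i(t,x)}{z\,e^{-\lambda_Rz}\,\varphi^{\lambda_R}_i(x)}-e^{-z^2/(4D_Rt)}\right|=0 .
\end{equation}
\item[\rm(ii)] If $\bu_0$ is front-like, then for every $Y\in\R$,
\begin{equation}\label{back}
\liminf_{t\to\infty}\ \inf_{x\le X_R(t)+Y}u_i(t,x)>0 .
\end{equation}
For all sufficiently negative $Y$, the left-hand side is at least a number $\eta>0$ that depends only on the coefficients.
\end{itemize}
\end{thm}

For front-like data and $0<a<\eta$, the whole level set $\{x:u_i(t,x)=a\}$ therefore stays within a bounded distance of $c_R^*t-\frac3{2\lambda_R}\ln t$ for large $t$. Reflection gives the corresponding statement for a left front located at $-X_L(t)$, where $X_L(t)=c_L^*t-\frac3{2\lambda_L}\ln t+x_L$. Theorem 2.6 of \cite{GM1} follows at once.

The next result treats localized data. Unlike \cite[Theorem 2.9]{GM1}, it does not require the two speeds to be positive.

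\begin{thm}[Localized initial data]\label{t:loc}
Assume $k(0)>0$ and let $\bu_0$ be both right-steep and left-steep. Then \eqref{edge} and its mirror image hold, and so do both conclusions of Theorem~\ref{t:main}\,{\rm(ii)}, with the infimum taken over $-X_L(t)-Y\le x\le X_R(t)+Y$.
\end{thm}

Such a solution thus persists at a fixed location if and only if both speeds are positive. In the borderline case $c_R^*=0$, \eqref{edge} gives the exact extinction rate
\[
u_i(t,x)\sim\frac3{2\lambda_R}\,e^{\lambda_R(x_R-x)}\varphi_i^{\lambda_R}(x)\,t^{-3/2}\ln t\qquad(t\to\infty).
\]

\subsection{Convergence to the critical front}

\begin{defi}[Critical front]
A \emph{critical front with phase $s\in\R$} is a bounded nonnegative solution $\bU$ on $\R\times\R$ such that, for every $i$,
\[
\frac{U_i(t,x)}{z\,e^{-\lambda_Rz}\,\varphi_i^{\lambda_R}(x)}\to1\quad\text{as }z=x-c_R^*t-s\to+\infty,\text{ uniformly in }t\in\R .
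\]
\end{defi}

No monotonicity, periodicity or limit at $-\infty$ is required.

\begin{prop}[Limit profiles]\label{p:lim}
In the setting of Theorem~\ref{t:main}, let $t_n\to\infty$ and $x_n\in L\mathbb Z$ satisfy $X_R(t_n)-x_n\to s$. Then a subsequence of $\bu(t+t_n,x+x_n)$ converges locally uniformly to a critical front with phase $s$.
\end{prop}

We now return to \eqref{two}, with $\bu=(u,v)$, and introduce three alternative conditions.
\begin{itemize}
\item[(a)] With $\varphi=\varphi^{\lambda_R}$ and $\hat\varphi=\hat\varphi^{\lambda_R}$, we have
$\displaystyle\frac18<\frac{\kappa_u\,\hat\varphi_1\,\varphi_2}{\kappa_v\,\hat\varphi_2\,\varphi_1}<8$ on $\R$.
\item[(b)] We have $\overline K\kappa_u\le2\mu_v$ and $\overline K\kappa_v\le2\mu_u$ on $\R$. Here $\overline K=r_{\max}/\kappa_{\min}$, where $r_{\max}$ is the largest value of $r_u,r_v$ and $\kappa_{\min}$ is the smallest value of $\kappa_u,\kappa_v$.
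\item[(c)] The coefficients are constant, the species are labeled so that $\kappa_u\ge\kappa_v$, and either $\kappa_u=\kappa_v$ or
\[
\Delta:=\sqrt{(r_u-\mu_u-r_v+\mu_v)^2+4\mu_u\mu_v}>\mu_v/2 .
\]
\end{itemize}

\begin{thm}[Uniqueness and global attractivity]\label{t:conv}
Consider \eqref{two} with $k(0)>0$, and assume {\rm(a)}, {\rm(b)} or {\rm(c)}. There is a continuous profile $\bP(x,z)$, $L$-periodic in $x$, such that for each $s$ the pulsating wave $\bP(x,x-c_R^*t-s)$ is the only critical front with phase $s$. Every solution with right-steep initial data satisfies, for all $Y>0$,
\begin{equation}\label{conv}
\lim_{t\to\infty}\ \sup_{x\ge X_R(t)-Y}\big|\bu(t,x)-\bP(x,x-X_R(t))\big|=0 .
\end{equation}
\end{thm}

For constant coefficients, the quotient in (a) equals $\kappa_u\mu_u/(\kappa_v\mu_v)$; see \eqref{flux}. Condition (a) is also stable under small periodic perturbations of the coefficients. Thus (a) and (c) allow arbitrarily small mutation rates, and do not confine the solution to the region where \eqref{two} is cooperative.

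Condition (c) holds if $\mu_v<16\mu_u$, since $\Delta\ge2\sqrt{\mu_u\mu_v}$. This covers the model of \cite{GR}, where $\mu_u=\mu_v$. It also holds if $r_u\ge r_v$, since then $\Delta\ge\mu_u+\mu_v$ whenever $\mu_v\ge\mu_u$. So, for constant coefficients, (c) can fail only if $\kappa_u>\kappa_v$, $r_u<r_v$ and $\mu_v\ge16\mu_u$ all hold. We do not know whether \eqref{conv} remains true when (a), (b) and (c) all fail.

\subsection{Homogeneous and rapidly oscillating coefficients}

In two regimes, the Liouville theorems of \cite{GM1} describe the state behind the front. Below, a bar denotes the average over one period.

\begin{thm}[Uniform convergence]\label{t:unif}
Consider \eqref{two} in one of the following situations.
\begin{itemize}
\item[\rm(i)] The coefficients are constant, $k(0)>0$, and one of {\rm(a)}, {\rm(b)}, {\rm(c)} holds.
\item[\rm(ii)] The coefficients are fixed $1$-periodic functions evaluated at $x/\ep$, the averaged matrix $\overline A$ has a positive eigenvalue, $\frac18<\frac{\overline{\mu_u}\,\kappa_u}{\overline{\mu_v}\,\kappa_v}<8$ on $\R$, and $\ep>0$ is small enough.
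\end{itemize}
Then Theorem~\ref{t:conv} applies, and $\bP(x,z)$ tends to the positive stationary solution as $z\to-\infty$. The supremum in \eqref{conv} may be taken over $x\in\R$ for front-like data, and over $x\ge0$ for data that are steep on both sides. In case {\rm(i)}, $\bP=\bP(z)$ is the only traveling wave of minimal speed, up to translation.
\end{thm}

When $\kappa_u=\kappa_v$, the last assertion was proved in \cite[Theorem 1.2]{G2} by reduction to a scalar equation.

\section{Proofs of the results}\label{s:proof}

For $t>0$, solutions belong to $W^{1,2}_{q,loc}$ for every $q<\infty$, and bounded families of solutions are locally uniformly precompact. Differential inequalities are understood weakly. The letter $C$ denotes constants that may change from line to line. We use three standard facts.
\begin{itemize}
\item \emph{Comparison for linear cooperative systems} with bounded coefficients: a subsolution that is bounded above on bounded time intervals, and nonpositive on the parabolic boundary, is nonpositive.
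\item \emph{Strong positivity:} every component of a nontrivial nonnegative solution of \eqref{sys} is positive at later times. Indeed $\bu_t=\cL\bu-g\bu$ with $g_i:=\sum_j\kappa_{ij}u_j$, and this linear system is irreducible.
\item \emph{Kato's inequality:} let $\cH$ be a scalar linear parabolic operator and $f=\max(f_1,\dots,f_n)$, with $f_j\in W^{1,2}_{q,loc}$. If $\cH f_j\le h$ on $\{f_j=f\}$ for each $j$, then $\cH f\le h$.
\end{itemize}

\subsection{Principal eigenvalues and correctors}\label{ss:eig}

Fix any $\lambda\in\R$ and write $c=k'(\lambda)$, $D=k''(\lambda)/2$, $\varphi=\varphi^\lambda$, $\hat\varphi=\hat\varphi^\lambda$. Put $\pi=\varphi\hat\varphi$ and $\langle f\rangle=\frac1L\int_0^L\pi\cdot f\dd x$, normalized by $\langle1\rangle=1$. Define
\[
\cM w=\frac{(\cL-k(\lambda))(e^{-\lambda x}\varphi w)}{e^{-\lambda x}\varphi},\qquad
\hat\cM w=\frac{(\cL^*-k(\lambda))(e^{\lambda x}\hat\varphi w)}{e^{\lambda x}\hat\varphi},\qquad \cP=\partial_t-\cM .
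\]
The operators $\cM$ and $\hat\cM$ are adjoint for the weight $\pi$, and both annihilate scalar constants. In particular $\langle\cM f\rangle=0$ for periodic $f$. Explicitly,
\[
(\cM w)_i=\sigma_iw_i''+b_iw_i'+\sum_{j\ne i}q_{ij}(w_j-w_i),\qquad b=\sigma'+2\sigma\Big(\frac{\varphi'}\varphi-\lambda\Big),\quad q_{ij}=a_{ij}\frac{\varphi_j}{\varphi_i},
\]
so that
\begin{equation}\label{gamma}
\cM(w^2)=2w\cM w+2\Gamma(w),\qquad\Gamma_i(w)=\sigma_i(w_i')^2+\frac12\sum_{j\ne i}q_{ij}(w_j-w_i)^2 .
\end{equation}
The operator $\hat\cM$ has the same form. Finally, $\Phi_s=\varphi^{\lambda+s}/\varphi$ satisfies
\begin{equation}\label{Phi}
\cM(e^{-sx}\Phi_s)=\big(k(\lambda+s)-k(\lambda)\big)e^{-sx}\Phi_s .
\end{equation}

\begin{lem}[Correctors]\label{l:corr}
We have $D>0$. There are periodic $C^2$ vectors $\chi,\zeta,\hat\chi,\hat\zeta$ with the following property. For a smooth scalar function $f(t,z)$, evaluated at $z=x-ct$, put
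\[
\Lambda f=f+\chi(x)f_z+\zeta(x)f_{zz},\qquad\hat\Lambda f=f+\hat\chi(x)f_z+\hat\zeta(x)f_{zz}.
\]
Then
\begin{multline}\label{corr}
\big|\cP\Lambda f-(f_t-Df_{zz})\big|+\big|(\partial_t+\hat\cM)\hat\Lambda f-(f_t+Df_{zz})\big|\\
\le C\big(|f_{tz}|+|f_{tzz}|+|f_{zzz}|+|f_{zzzz}|\big).
\end{multline}
\end{lem}

\begin{proof}
Let $\mathcal B\psi=2\sigma\psi'+(b+c)\psi$. Insert the expansion $\Phi_s=1-s\chi+s^2\zeta+O(s^3)$ in \eqref{Phi}. The terms of order $s$ and $s^2$ give
\[
\cM\chi+b+c=0,\qquad\cM\zeta+\mathcal B\chi+\sigma=D .
\]
For any vector $\psi(x)$ we have $\cP(\psi f)=\psi f_t-f\cM\psi-f_z\mathcal B\psi-\sigma\psi f_{zz}$. Applying this to the three terms of $\Lambda f$ yields
\[
\cP\Lambda f=f_t-Df_{zz}+\chi f_{tz}+\zeta f_{tzz}-(\sigma\chi+\mathcal B\zeta)f_{zzz}-\sigma\zeta f_{zzzz}.
\]
For $\hat\cM$, identity \eqref{Phi} holds with $\hat\varphi^{\lambda-s}/\hat\varphi$ and $k(\lambda-s)$. This changes $c$ into $-c$ and preserves $D$, so the same computation gives the other half of \eqref{corr}.

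By the two corrector equations and \eqref{gamma},
\[
D=\langle\sigma+2\sigma\chi'-\chi\cM\chi\rangle=\langle\sigma+2\sigma\chi'+\Gamma(\chi)\rangle\ge\langle\sigma(1+\chi')^2\rangle .
\]
The last quantity is positive because $\chi$ is periodic.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:k}]
Lemma~\ref{l:corr} gives $k''>0$. The periodic function $q=\varphi_1'/\varphi_1-\lambda$ has mean $-\lambda$, and the first eigenvalue equation implies
\begin{equation}\label{ric}
(\sigma_1q)'+\sigma_1q^2+a_{11}\le k(\lambda).
\end{equation}
Averaging gives $k(\lambda)\ge\lambda^2\min\sigma_1+\min a_{11}$. If $k(0)>0$, then $k(\lambda)/\lambda$ tends to $+\infty$ at both ends of $(0,\infty)$. Its critical points solve $\lambda k'(\lambda)-k(\lambda)=0$, and the left-hand side is strictly increasing there. This proves the assertions about $\lambda_R$, and those about $\lambda_L$ follow by reflection. Lastly, $c_R^*+c_L^*=k'(\lambda_R)-k'(-\lambda_L)>0$.
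\end{proof}

\subsection{Analysis of the front position}\label{ss:pos}

From now on $k(0)>0$ and $\lambda=\lambda_R$, so that $c=c_R^*$, $D=D_R$ and $k(\lambda)=c\lambda$. Let $\bu_0$ be right-steep with exponent $p>2$.

Put $K=1+\max_{i,j,x}|a_{ij}|/\kappa_{ij}$. Where $u_i\ge K$, the $i$-th reaction term $\sum_j(a_{ij}-\kappa_{ij}u_i)u_j$ is at most $-\kappa_{ii}K(u_i-K)$. Hence $\bu$ is global and bounded, and $\bu\le2K$ for large $t$. We set
\[
m(t)=ct-\frac3{2\lambda}\ln t,\qquad y=x-m(t),\qquad w=\frac{e^{\lambda(x-ct)}\bu}\varphi=t^{-3/2}\frac{e^{\lambda y}\bu}\varphi .
\]
Then
\begin{equation}\label{w}
\cP w+gw=0,\qquad0\le g\le C|\bu| .
\end{equation}
When Lemma~\ref{l:corr} is applied to a function of $(t,y)$, the time derivative at fixed $z$ becomes $\partial_t+\frac3{2\lambda t}\partial_y$. We shall use the functions
\[
G(\xi)=\xi e^{-\xi^2/(4D)},\qquad\rho(\xi)=\xi(1+\xi)^{-p-1},\qquad F(t,y)=t^{-1}G(y/\sqrt t).
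\]
Note that $F_t=DF_{yy}$. Fix $0<\gamma<\min(\frac12,\frac p2-1)$.

\subsubsection{Barriers}

\begin{lem}[Linear barriers]\label{l:bar}
There are positive constants $B,C_0,\xi_0,\delta_1$, with $B\delta_1\le\frac12$, such that the following holds. For $0<\delta\le\delta_1$, $T\ge T(\delta)$ and any $\ell\in\R$, there are functions $W^\pm$, defined for $t\ge T$ and $\xi:=(y-\ell)/\sqrt t\ge-\xi_0$, with $\cP W^-\le0\le\cP W^+$ and
\begin{equation}\label{bar}
\big|tW^\pm-G^\pm\big|\le C_0t^{-1/2}(1+|\xi|)^{-p-1},\qquad G^\pm:=(1\mp B\delta_t)G(\xi)\pm\delta_t\rho(\xi),
\end{equation}
where $\delta_t=\delta(T/t)^\gamma$. Moreover $G^\pm/\xi\le2$ for $\xi\ge-\xi_0$, and $G^\pm/\xi\ge\frac12$ for $|\xi|\le\xi_0$.
\end{lem}

\begin{proof}
Let $\mathcal Rh=-(1+\gamma)h-\frac12\xi h'-Dh''$, so that
$(\partial_t-D\partial_y^2)\big(t^{-1-\gamma}h(\xi)\big)=t^{-2-\gamma}\mathcal Rh$. We have
\[
\mathcal RG=-\gamma G,\qquad\mathcal R\rho(0)=2D(p+1)>0,\qquad\lim_{\xi\to\infty}\xi^p\,\mathcal R\rho(\xi)=\frac p2-1-\gamma>0 .
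\]
Since $G>0$ on $(0,\infty)$, we can choose $B$ large, and then $\xi_0<\frac12$ and $\nu>0$ small, so that $h=\rho-BG$ satisfies $\mathcal Rh\ge\nu(1+|\xi|)^{-p}$ on $[-\xi_0,\infty)$. Define
\[
W^\pm=\Lambda\big(t^{-1}G(\xi)\pm\delta T^\gamma t^{-1-\gamma}h(\xi)\big).
\]
The $j$-th derivatives of $G$ and $h$ are $O((1+|\xi|)^{-p-j})$, which gives \eqref{bar} for $\delta\le1$. For the same reason, the remainder in \eqref{corr} and the term produced by $\frac3{2\lambda t}\partial_y$ are $O(t^{-5/2}(1+|\xi|)^{-p})$. Therefore
\[
\pm\cP W^\pm\ge\big(\nu\delta_t\sqrt t-C\big)\,t^{-5/2}(1+|\xi|)^{-p}.
\]
As $\delta_t\sqrt t\ge\delta\sqrt T$, this is nonnegative for $T\ge T(\delta)$. The bounds on $G^\pm/\xi$ hold once $\delta_1$ and $\xi_0$ are small.
\end{proof}

Put $\ell_0=2C_0/\delta_1+2C_0+2$. We always take $T\ge(\ell_0/\xi_0)^2$. Then \eqref{bar} implies
\begin{equation}\label{bdry}
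t^{3/2}W^\pm\ge\tfrac12(y-\ell)-C_0\ \text{ for }0\le\xi\le\xi_0,\qquad t^{3/2}W^-\le-1\ \text{ at }y=\ell-\ell_0 .
\end{equation}

\begin{lem}[Upper bound]\label{l:up}
There are $C,T_1$ such that, for $t\ge T_1$ and $y\ge0$,
\begin{equation}\label{up}
t^{3/2}w\le C(1+y),\qquad tw\le CG(y/\sqrt t)+Ct^{-\gamma}(1+y/\sqrt t)^{-p}.
\end{equation}
In particular, $g\le C(1+y)e^{-\lambda y}$ in this region.
\end{lem}

\begin{proof}
For large $C$, the function $\bar w=Ce^{Ct}(1+x^2)^{-p/2}$ satisfies $\cP\bar w\ge0$ and $\bar w(0,\cdot)\ge w(0,\cdot)$. Comparing $\bu$ with $e^{-\lambda(x-ct)}\varphi\bar w$ for the operator $\partial_t-\cL$, we get $w\le\bar w$.

Take $W^+$ with $\delta=\delta_1$, $\ell=-\ell_0$ and a fixed admissible $T$. At $t=T$ and for $y\ge0$, \eqref{bar} gives
\[
TW^+\ge\Big(\delta_1-\frac{C_0}{y+\ell_0}\Big)\rho(\xi)\ge\frac{\delta_1}2\rho(\xi),
\]
so $w\le\bar w\le CW^+$ there. At $y=0$ we have $t^{3/2}W^+\ge1$ by \eqref{bdry}, while $t^{3/2}w=\bu/\varphi$ is bounded. Since $\cP w\le0$, comparison gives $w\le CW^+$ for $t\ge T$, $y\ge0$. Now \eqref{up} follows from \eqref{bar}.
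\end{proof}

The absorption $g$ is thus exponentially localized near the front. To compensate for it, let $\Theta_0=e^{-\lambda(x-ct)/2}\Phi_{\lambda/2}$. By \eqref{Phi} and strict convexity,
\begin{equation}\label{Theta}
\cP\Theta_0=-\omega\Theta_0,\qquad\omega:=k(3\lambda/2)-k(\lambda)-c\lambda/2>0 .
\end{equation}
Hence $\Theta:=t^{-9/4}\Theta_0=t^{-3/2}e^{-\lambda y/2}\Phi_{\lambda/2}$ satisfies $\cP\Theta\le-\omega\Theta$.

\begin{lem}[Lower barrier]\label{l:low}
There is $\ell_1>0$ such that the following holds for every $W^-$ with $\ell\ge\ell_1$ and $T\ge T_1$, and every $a>0$. If $w\ge a(W^-+\Theta)$ for $y\ge\ell-\ell_0$ at time $T$, then the same is true at all later times. Consequently there are $\nu,y_2>0$ such that, for large $t$,
\begin{equation}\label{low}
t^{3/2}w\ge\nu y\qquad\text{for }y_2\le y\le\xi_0\sqrt t .
\end{equation}
\end{lem}

\begin{proof}
For $\ell,y\ge0$ we have $t^{3/2}W^-\le2y+C_0$. By Lemma~\ref{l:up},
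\[
t^{3/2}(\cP+g)(W^-+\Theta)\le-\omega e^{-\lambda y/2}\Phi_{\lambda/2}+C(1+y)^2e^{-\lambda y},
\]
with $C$ independent of $\delta,T,\ell$. Choose $y_1>0$ such that, for $y\ge y_1$, this is negative and $t^{3/2}\Theta\le1$. Put $\ell_1=y_1+\ell_0$. For $\ell\ge\ell_1$, the function $W^-+\Theta$ is a subsolution of the linear system \eqref{w} in $y>\ell-\ell_0$. It is nonpositive at $y=\ell-\ell_0$ by \eqref{bdry}. Comparison proves the first claim.

Now fix $\delta=\delta_1$, $\ell=\ell_1$ and $T$. At time $T$, the term $-\delta\rho$ in \eqref{bar} makes $W^-+\Theta$ negative for large $y$. Since $w(T,\cdot)$ is positive and continuous, the initial inequality holds for small $a$. Then \eqref{bdry} gives \eqref{low}.
\end{proof}

\subsubsection{Identification of the shift}

\begin{lem}[Diffusive limit]\label{l:blow}
There are $\alpha>0$ and $t_n\to\infty$ such that
\begin{equation}\label{blow}
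\sup_{\xi\ge0}\,(1+\xi)^p\,\big|t_nw\big(t_n,m(t_n)+\sqrt{t_n}\,\xi\big)-\alpha G(\xi)\big|\to0 .
\end{equation}
\end{lem}

\begin{proof}
For $\tau,\xi>0$, let $t=n\tau$ and $x=m(t)+\sqrt n\,\xi$. Put $w^n(\tau,\xi)=nw(t,x)$ and $V^n=\pi(x)\cdot w^n$. By \eqref{up}, $0\le w^n\le CF+o(1)$ locally uniformly in $(0,\infty)^2$. Along a subsequence, $V^n$ therefore converges weakly-$*$ in $L^\infty_{loc}$ to a function $V$ with $0\le V\le CF$.

\step1{The weak limit.}
Let $\phi\in C_c^\infty((0,\infty)^2)$ and $\Psi_n=\hat\Lambda\big(\phi(t/n,y/\sqrt n)\big)$. By Lemma~\ref{l:corr},
\begin{equation}\label{test}
\begin{gathered}
\Psi_n=\phi+O(n^{-1/2}),\qquad\partial_x\Psi_n=O(n^{-1/2}),\\
(\partial_t+\hat\cM)\Psi_n=n^{-1}(\phi_\tau+D\phi_{\xi\xi})+O(n^{-3/2}).
\end{gathered}
\end{equation}
On the support of $\Psi_n$, $g$ is exponentially small in $\sqrt n$. Testing \eqref{w} with $\pi\Psi_n$, we obtain, uniformly in $\tau_1>0$,
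\begin{equation}\label{weak}
\int(V^n\phi)(\tau_1,\xi)\dd\xi=\int_0^{\tau_1}\!\!\int V^n(\phi_\tau+D\phi_{\xi\xi})\dd\xi\dd\tau+O(n^{-1/2}).
\end{equation}
Thus $V$ is a smooth solution of $V_\tau=DV_{\xi\xi}$. As $0\le V\le CF$, it vanishes at $\xi=0$ and is bounded for $\tau\ge s>0$. If $\mathcal K$ is the Dirichlet heat kernel of the half-line, then
\[
V(\tau,\xi)=\int_0^\infty\frac{\mathcal K(\tau-s,\xi,\xi')}{\xi'}\;\xi'V(s,\xi')\dd\xi'\qquad(0<s<\tau).
\]
Since $V\le CF$, the measures $\xi'V(s,\xi')\dd\xi'$ have bounded mass and concentrate at $0$ as $s\to0$. The quotient in the integral stays bounded, and tends to a fixed multiple of $F(\tau,\xi)$ as $(s,\xi')\to(0,0)$. Taking $s\to0$ along a sequence for which the masses converge, we find $V=\alpha F$ for a constant $\alpha$. By \eqref{low}, $\alpha>0$.

\step2{Compactness at well-chosen times.}
By \eqref{gamma} and \eqref{w}, $\cP(w^2)\le-2\Gamma(w)$. By \eqref{test} and the analogue of \eqref{gamma} for $\hat\cM$, $(\partial_t+\hat\cM)(\Psi_n^2)=O(n^{-1})$. The support of $\Psi_n$ has area $O(n^{3/2})$, and $w=O(n^{-1})$ on it. Hence
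\[
\iint\pi\cdot\big(\Gamma(w)\Psi_n^2\big)\dd x\dd t\le Cn^{-3/2}.
\]
For each integer $l\ge2$, take $\phi=1$ near $[1,2]\times[1/l,l]$. After rescaling we obtain $\int_1^2\mathcal E_{n,l}\dd\tau\le C_l$ for $n\ge n_l$, where
\[
\mathcal E_{n,l}(\tau)=\int_{1/l}^l\Big(|\partial_\xi w^n|^2+n\sum_{i\ne j}q_{ij}(x)(w_i^n-w_j^n)^2\Big)\dd\xi .
\]
Choose $\tau_n\in[1,2]$ with $\sum_{l:\,n_l\le n}2^{-l}C_l^{-1}\mathcal E_{n,l}(\tau_n)\le1$. Then $w^n(\tau_n,\cdot)$ is bounded in $H^1_{loc}(0,\infty)$. Along a subsequence, it converges locally uniformly to some $w^\infty$, and $\tau_n\to\tau_*$.

As functions of $\xi$, the periodic coefficients $q_{ij}(x)$ and $\pi_i(x)$ converge weakly-$*$ to their means. The bound on $\mathcal E_{n,l}(\tau_n)$ thus forces $w_i^\infty=w_j^\infty$ whenever $a_{ij}\not\equiv0$. By irreducibility, all components of $w^\infty$ coincide. Since $\langle1\rangle=1$, their common value is the weak limit of $V^n(\tau_n,\cdot)$. By \eqref{weak} with $\tau_1=\tau_n$, that limit is $\alpha F(\tau_*,\cdot)$.

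With $t_n=n\tau_n$, this proves \eqref{blow} for $\xi$ in compact subsets of $(0,\infty)$. The second bound in \eqref{up} controls small and large $\xi$, because $(1+\xi)^pG(\xi)$ vanishes at $0$ and at $\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\,{\rm(i)}]
We restart the barriers at one of the times $t_n$. Fix $0<\delta\le\delta_1$ and put $\alpha^\pm=\alpha/(1\mp B\delta)$. There are $s\in(0,\xi_0]$ and $\nu>0$ such that, for all $\xi\ge0$,
\begin{equation}\label{margin}
\alpha G(\xi+s)-\alpha G(\xi)+\delta\min\big(\alpha^+\rho(\xi+s),\,\alpha^-\rho(\xi)\big)\ge\nu(1+\xi)^{-p}.
\end{equation}
Indeed, for small $s$ we have $G(\xi+s)>G(\xi)$ on $[0,\sqrt D]$. For $\xi\ge\sqrt D$, the difference of these two values is $O(s(1+\xi)^{-p})$, while the minimum is at least $C^{-1}(1+\xi)^{-p}$.

Let $T=t_n$ with $n$ large. Take $W^+$ with $\ell=-s\sqrt T$, and $W^-$ with $\ell=s\sqrt T$. At time $T$ we have $\alpha^\pm G^\pm=\alpha G\pm\alpha^\pm\delta\rho$.

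By \eqref{bar}, \eqref{blow} and \eqref{margin}, $w\le\alpha^+W^+$ at time $T$ for $y\ge0$. The same inequality holds at $y=0$ for $t\ge T$, because there $t^{3/2}W^+\ge\frac12s\sqrt T-C_0$, while $t^{3/2}w$ is bounded independently of $n$.

Next, $T\Theta\le CT^{-1/2}(1+y/\sqrt T)^{-p}$ at time $T$ for $y\ge0$. So the same three estimates give $w\ge\alpha^-(W^-+\Theta)$ at time $T$ for $y\ge s\sqrt T$. This inequality also holds for $s\sqrt T-\ell_0\le y\le s\sqrt T$, where $Tw\to\alpha G(s)>0$ and $T(W^-+\Theta)\to0$ as $n\to\infty$.

Fix such an $n$. By comparison and Lemma~\ref{l:low},
\[
\alpha^-W^-\le w\le\alpha^+W^+\qquad\text{for }t\ge T,\ y\ge s\sqrt T .
\]
As $t\to\infty$, \eqref{bar} gives $t^{3/2}W^\pm=y\big(e^{-y^2/(4Dt)}+o(1)\big)+O(1)$ uniformly in this region, where the $O(1)$ depends on $\delta$ through $s$ and $T$. Since $|\alpha^\pm-\alpha|\le2B\alpha\delta$, we obtain, for large $Y$,
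\[
\limsup_{t\to\infty}\ \sup_{y\ge Y}\Big|\frac{u_i}{ye^{-\lambda y}\varphi_i}-\alpha e^{-y^2/(4Dt)}\Big|\le2B\alpha\delta+\frac{C_\delta}Y .
\]
Let $Y\to\infty$ and then $\delta\to0$. This is \eqref{edge}, with $x_R=\lambda^{-1}\ln\alpha$ and $z=y-x_R$.
\end{proof}

\subsubsection{Persistence behind the front}

The next lemma rests on the fact that one component can be small only if all of them are. Harnack inequalities serve a similar purpose in \cite{G1,G3}.

\begin{lem}[Small subsolutions]\label{l:small}
There is $\theta_0>0$, depending only on the coefficients, with the following property. Let $\bu$ be a solution with $0\le\bu\le2K$ for $t\ge t_0-1$, and let $\theta(t)\in(0,\theta_0]$ be Lipschitz with $\theta'\le k(0)\theta/2$. Then $(\theta\varphi^0-\bu)_+$ is a subsolution of $\partial_t-\cL$ for $t>t_0$.
\end{lem}

\begin{proof}
If $\theta_0$ is small, then $u_i\le\theta_0\varphi_i^0$ at a point with $t\ge t_0$ implies $g_i\le k(0)/2$ at that point. Otherwise, translation and compactness would produce a nonnegative solution on $(-1,0]\times\R$ with $u_i(0,x_0)=0$ and $g_i(0,x_0)>0$, contradicting strong positivity.

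Let $Z=\theta\varphi^0-\bu$. On $\{Z_i\ge0\}$ we then have
$(Z_t-\cL Z)_i=(\theta'-k(0)\theta)\varphi_i^0+g_iu_i\le0$.
Since $a_{ij}\ge0$ for $j\ne i$, Kato's inequality gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\,{\rm(ii)} and Theorem~\ref{t:loc}]
It suffices to prove \eqref{back} for large $Y$. By \eqref{edge}, there is $T$ such that $\bu(t,X_R(t)+Y)$ has a positive lower bound for $t\ge T$, and $\bu\le2K$ for $t\ge T-1$.

For front-like data, $\bu(T,\cdot)$ has a positive lower bound on $x\le X_R(T)+Y$. Indeed, $u_i$ is a supersolution of $f_t=(\sigma_if_x)_x-Cf$. It therefore lies above the translates by $0,-L,-2L,\dots$ of one positive solution with a small compactly supported datum. Lemma~\ref{l:small} with a small constant $\theta=\theta_1$ now gives $\bu\ge\theta_1\varphi^0$ for $t\ge T$ and $x\le X_R(t)+Y$.

For data that are steep on both sides, the same argument applies on $[-X_L(t)-Y,X_R(t)+Y]$. This interval is compact, and it is nonempty for large $t$ because $c_R^*+c_L^*>0$.

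Finally, let $t_n\to\infty$, and let $x_n\in L\mathbb Z$ lie in the region considered, at a distance from its boundary that tends to infinity. Any limit $\bU$ of $\bu(t+t_n,x+x_n)$ is an entire solution with $\theta_1\varphi^0\le\bU\le2K$. Apply Lemma~\ref{l:small} to $\bU$ with $\theta=\min(\theta_0,\theta_1e^{k(0)(t-t_0)/2})$, and let $t_0\to-\infty$. This gives $\bU\ge\theta_0\varphi^0$. The remaining assertion follows, with $\eta=\frac12\theta_0\min_{i,x}\varphi_i^0$.
\end{proof}

\subsection{Proof of convergence to the critical front}\label{ss:conv}

\begin{proof}[Proof of Proposition~\ref{p:lim}]
A subsequence converges to a bounded entire solution $\bU$. For fixed $(t,x)$, the quantity $x+x_n-X_R(t+t_n)$ tends to $z=x-ct-s$, and the Gaussian in \eqref{edge} tends to $1$. Hence $U_i/(ze^{-\lambda z}\varphi_i)\to1$ as $z\to\infty$, at a rate independent of $t$ and $s$.
\end{proof}

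\subsubsection{Uniqueness}

Let $\bU^1,\bU^2$ be critical fronts of \eqref{two} with the same phase $s$. In this part we write
\[
z=x-ct-s,\quad(U,V)=\bU^2-\bU^1,\quad(u,v)=\tfrac12(\bU^1+\bU^2),\quad S=u+v,\quad w=e^{\lambda z}(U,V)/\varphi .
\]
Since the nonlinearity is quadratic,
\begin{equation}\label{diff}
(\partial_t-\cL)\begin{pmatrix}U\\V\end{pmatrix}=-\begin{pmatrix}\kappa_u\,[(2u+v)U+uV]\\\kappa_v\,[vU+(u+2v)V]\end{pmatrix}.
\end{equation}
By the definition of a critical front, $S$ has a positive lower bound on some strip $z_0\le z\le z_0+1$.

\begin{lem}[Weighted bound]\label{l:bdd}
The function $w$ is bounded on $\R\times\R$.
\end{lem}

\begin{proof}
This is clear for $z\le0$. For $z\ge0$ we have $|\cP w|\le C(1+z)^2e^{-\lambda z}$, and $w=o(z)$ as $z\to\infty$, uniformly in $t$. Lemma~\ref{l:corr} gives $\cP(z+\chi)=0$. For $0<\delta\le1$, consider
\[
Z=\pm w+C_1\Theta_0-C_2-\delta(z+\chi).
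\]
By \eqref{Theta}, we can fix $C_1$ and then $C_2$, independently of $\delta$, so that $\cP Z\le-\Theta_0$ for $z\ge0$ and $Z\le0$ at $z=0$. For all large $R$, also $Z\le0$ at $z=R$.

On the strip $0\le z\le R$ we have $Z\le M$ and $\cP Z\le-\nu$ for some $M,\nu>0$. Comparison with $\nu(t_1-t)$ on $[t_1-M/\nu,t_1]$ shows that $Z\le0$ at any time $t_1$. Let $R\to\infty$ and then $\delta\to0$. We obtain $\pm w\le C_2$ for $z\ge0$.
\end{proof}

\begin{lem}[A Liouville property]\label{l:liou}
Let $N\in H^1_{loc}(\R\times\R)$ be a bounded continuous vector function such that
\begin{equation}\label{diss}
\cP(N^2)\le-2\sigma N_x^2-2Q,\qquad\pi\cdot Q\ge\delta S|N|^2,\qquad|Q|\le CS|N|^2
\end{equation}
for some vector function $Q$ and some $\delta>0$. Then $N\equiv0$.
\end{lem}

\begin{proof}
Fix $T\in\R$ and let $0<\nu\le\frac14$. For $\tau=T-t>0$ and $\xi=z/\sqrt\tau$, set
\[
E(\xi)=e^{-\xi^2/(4D)},\qquad H(\xi)=(1+\xi^2)^{-2},\qquad f=\tau^{-1/2-\nu}(E+\nu H),\qquad\Psi=\hat\Lambda f .
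\]
Since $\frac12E+\frac12\xi E'+DE''=0$,
\[
f_t+Df_{zz}=\nu\tau^{-3/2-\nu}\Big[E+\big(\tfrac12+\nu\big)H+\tfrac12\xi H'+DH''\Big].
\]
The bracket divided by $H$ tends to $\nu-\frac32$ as $|\xi|\to\infty$. It is therefore at most $C_1\mathbf 1_{|\xi|\le\Xi}-H$, with $C_1,\Xi$ independent of $\nu$. The remainder in \eqref{corr} is $O(\tau^{-2-\nu}H)$, and $|\Psi-f|\le C_\nu\tau^{-1/2}f$. Let $J=\{x:|z|\le\Xi\sqrt\tau\}$. For $\tau\ge\tau_0(\nu)$ we obtain
\[
(\partial_t+\hat\cM)\Psi\le C_1\nu\tau^{-3/2-\nu}\mathbf 1_J,\qquad\tfrac12f\le\Psi\le2f,\qquad\pi\cdot(Q\Psi)\ge\tfrac\delta2fS|N|^2 .
\]
We test \eqref{diss} with $\pi\Psi$. A spatial cutoff justifies this, since $N$ is bounded and $\Psi,\Psi_x$ are $O(|x|^{-4})$. As $f\ge E(\Xi)\tau^{-1/2-\nu}$ on $J$, the function $I(t)=\int\pi\cdot(N^2\Psi)\dd x$ satisfies
\[
I'\le\tau^{-1/2-\nu}\Big[\frac{C_2\nu}\tau\int_J|N|^2-\frac1{C_2}\int_J\big(|N_x|^2+S|N|^2\big)\Big],
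\]
with $C_2$ independent of $\nu$.

Enlarge $\tau_0$ so that $J$ contains the interval $z_0\le z\le z_0+1$. Then
$\sup_J|N|^2\le C\int_JS|N|^2+2|J|\int_J|N_x|^2$, whence
\[
\int_J|N|^2\le C_3\tau\int_J\big(|N_x|^2+S|N|^2\big),
\]
with $C_3$ independent of $\nu$. Choose $\nu\le(C_2^2C_3)^{-1}$. Then $I$ is nonincreasing on $(-\infty,T-\tau_0]$. But $0\le I\le C\tau^{-\nu}\to0$ as $t\to-\infty$. So $N=0$ for $t\le T-\tau_0$, and $T$ is arbitrary.
\end{proof}

By \eqref{gamma}, condition \eqref{diss} holds with $Q=\delta'SN^2$ whenever
\begin{equation}\label{diss2}
N\ge0\quad\text{and}\quad\cP N\le-\delta'SN\quad\text{for some }\delta'>0 .
\end{equation}

\begin{lem}[Uniqueness of the critical front]\label{l:uniq}
Under {\rm(a)}, {\rm(b)} or {\rm(c)}, we have $\bU^1\equiv\bU^2$.
\end{lem}

\begin{proof}
In each case we apply Lemma~\ref{l:liou} to a function $N$ with $|N|$ comparable to $|w|$. Such a function is bounded by Lemma~\ref{l:bdd}.

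\step1{Condition (a).}
Take $N=w$ and $Q=-w\,\cP w$. The first and third inequalities of \eqref{diss} follow from \eqref{gamma} and \eqref{diff}. With $\alpha_1=\kappa_u\hat\varphi_1/\varphi_1$ and $\alpha_2=\kappa_v\hat\varphi_2/\varphi_2$,
\[
e^{-2\lambda z}\,\pi\cdot Q=u\,(2\alpha_1U^2+\alpha_1UV+\alpha_2V^2)+v\,(\alpha_1U^2+\alpha_2UV+2\alpha_2V^2).
\]
The two quadratic forms are positive definite exactly when $\alpha_1<8\alpha_2$ and $\alpha_2<8\alpha_1$, which is (a). By periodicity they are uniformly so, and \eqref{diss} holds.

\step2{Condition (b).}
The sum of the components of a solution is a subsolution of $f_t=(\sigma f_x)_x+(r_{\max}-\kappa_{\min}f)f$. Compare it with the logistic equation started at time $t_0$, and let $t_0\to-\infty$. This gives $S\le\overline K$. Hence the off-diagonal coefficients in \eqref{diff} satisfy $|\mu_v-\kappa_uu|\le\mu_v$ and $|\mu_u-\kappa_vv|\le\mu_u$. By Kato's inequality,
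\[
(\partial_t-\cL)(|U|,|V|)\le-\kappa_{\min}S\,(|U|,|V|),
\]
so $N=(|w_1|,|w_2|)$ satisfies \eqref{diss2}.

\step3{Condition (c): an invariant cone.}
Let $\lambda_A=k(0)$ be the largest eigenvalue of $A$. Then $\lambda_A=\sigma\lambda^2$, $c=2\sigma\lambda$, and $\varphi$ is a multiple of the corresponding eigenvector $(1,\theta)$. With $\beta=\mu_u/(\theta\mu_v)$,
\[
(A-\lambda_A)\begin{pmatrix}U\\V\end{pmatrix}=\mu_v(V-\theta U)\begin{pmatrix}1\\-\beta\end{pmatrix}.
\]
Since $\Delta$ is the distance between the eigenvalues of $A$, taking the trace gives $\Delta=\mu_v(\theta+\beta)$.

Let $\cH=\partial_t-\sigma\partial_x^2-\lambda_A$. If $(\tilde u,\tilde v)$ is a critical front and $\tilde S=\tilde u+\tilde v$, then $P=\theta\tilde u-\tilde v$ solves
\[
\cH P+(\Delta+\kappa_v\tilde S)P=-\theta(\kappa_u-\kappa_v)\tilde S\tilde u\le0 .
\]
Choose $\lambda'\in(0,\lambda)$ with $\sigma(\lambda-\lambda')^2\le\Delta/2$. We have $|P|\le Ce^{-\lambda'z}$ on $\R\times\R$, and $Ce^{-\lambda'z-\Delta(t-t_0)/2}$ is a supersolution of $\cH+\Delta$. Comparing from time $t_0$ and letting $t_0\to-\infty$, we get $P\le0$. If $\kappa_u=\kappa_v$, the same argument applies to $-P$. Averaging over the two fronts,
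\begin{equation}\label{cone}
v\ge\theta u,\quad\text{with equality if }\kappa_u=\kappa_v .
\end{equation}

\step4{Condition (c): a hexagonal norm.}
Put $\beta'=\min(\beta,1)$, $h=\theta+\beta'$ and
\[
M=\max\big(h|U|,\ |V|,\ |V+\beta'U|\big),\qquad Z=V-\theta U .
\]
Note that $\Delta>\mu_v/2$ implies $h>\frac12$. System \eqref{diff} reads
\[
\cH U=\mu_vZ-\kappa_u[(2u+v)U+uV],\qquad\cH V=-\beta\mu_vZ-\kappa_v[vU+(u+2v)V].
\]
The function $M$ is the maximum of six linear forms in $(U,V)$. By the symmetry $(U,V)\mapsto-(U,V)$, it suffices to examine three of them.
\begin{itemize}
\item Suppose $M=hU$. Then $V+\beta'U\le hU$ gives $Z\le0$, and $V\ge-M$. Using $h\le1+\theta$ and \eqref{cone},
\[
\cH(hU)\le-\kappa_u(2u+v-hu)M\le-\kappa_u(S-\theta u)M\le-\frac{\kappa_u}{1+\theta}SM .
\]
\item Suppose $M=V$. Then $-M/h\le U\le0$, so $Z\ge0$ and
\[
\cH V\le-\kappa_v\big(u+2v-v/h\big)M .
\]
If $h>\frac12$, the parenthesis is at least $\min(1,2-1/h)S$. If $\kappa_u=\kappa_v$, then $v=\theta u\le hu$, and it is at least $2v=2\theta S/(1+\theta)$.
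\item Suppose $M=V+\beta'U$. Then $U\ge0$ and $Z=M-hU\ge0$, so $V\ge0$. Hence
\[
\cH(V+\beta'U)\le(\beta'-\beta)\mu_vZ-\beta'\kappa_uSU-\kappa_vSV\le-\kappa_vSM .
\]
\end{itemize}
Kato's inequality gives $\cH M\le-\delta'SM$ for some $\delta'>0$. Since $(\partial_t-\cL)(M\varphi)=(\cH M)\varphi$, the function $N=e^{\lambda z}M\,(1,1)$ satisfies \eqref{diss2}.
\end{proof}

\subsubsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{t:conv}]
Let $\bu$ be a solution with right-steep data. The function $X_R$ is continuous and $|X_R(t)|\to\infty$, even when $c=0$. So for each $s$ there are $t_n\to\infty$ and $x_n\in L\mathbb Z$ with $X_R(t_n)-x_n=s$. By Proposition~\ref{p:lim} and Lemma~\ref{l:uniq}, there is exactly one critical front with phase $s$, which we call $\bU^s$. Moreover
\begin{equation}\label{seq}
\bu(t+t_n,x+x_n)\to\bU^s(t,x)\quad\text{whenever }t_n\to\infty,\ x_n\in L\mathbb Z,\ X_R(t_n)-x_n\to s,
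\end{equation}
locally uniformly.

If $s_n\to s$, choose $t_n\ge n$ and $x_n\in L\mathbb Z$ with $X_R(t_n)-x_n=s_n$, such that the left-hand side of \eqref{seq} is within $1/n$ of $\bU^{s_n}$ on $[-n,n]^2$. Then \eqref{seq} shows that $\bU^{s_n}\to\bU^s$ locally uniformly. Uniqueness also gives
\[
\bU^s(t,x)=\bU^{s+ct}(0,x),\qquad\bU^{s+L}(t,x+L)=\bU^s(t,x).
\]
Thus $\bP(x,z):=\bU^{x-z}(0,x)$ is continuous and $L$-periodic in $x$, and $\bU^s(t,x)=\bP(x,x-ct-s)$.

Given any $t_n\to\infty$, choose $x_n\in L\mathbb Z$ with $X_R(t_n)-x_n\in[0,L)$, and extract a subsequence along which this quantity converges. Then \eqref{seq} proves \eqref{conv} on every region $|x-X_R(t)|\le Y$. On $x\ge X_R(t)+Y$, both terms in \eqref{conv} are uniformly small for large $Y$ and $t$, by \eqref{edge} and the proof of Proposition~\ref{p:lim}.
\end{proof}

\subsection{Proof of uniform convergence}\label{ss:unif}

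We use two earlier results.
\begin{itemize}
\item In both situations of Theorem~\ref{t:unif}, the numbers $k(0),c_R^*,c_L^*$ are positive. Moreover \eqref{two} has exactly one bounded entire solution whose components have positive infima, and it is a periodic stationary solution $\bu^*(x)$. See \cite[Theorems 2.11 and 3.10, Lemmas 3.12 and 3.15]{GM1}.
\item For constant coefficients, the profile of every bounded positive traveling wave of speed $c_R^*$ that vanishes at $+\infty$ and stays away from zero at $-\infty$ is asymptotic to $aze^{-\lambda z}\varphi$ as $z\to+\infty$, for some $a>0$. See \cite[Theorem 1.1]{G2}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t:unif}]
We first verify (a) in situation (ii). Multiply the equation for $\varphi_1$ by $\hat\varphi_1$ and the equation for $\hat\varphi_1$ by $\varphi_1$. Subtracting and integrating over a period, we find
\begin{equation}\label{flux}
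\int\mu_v\,\hat\varphi_1\varphi_2\dd x=\int\mu_u\,\hat\varphi_2\varphi_1\dd x .
\end{equation}
By \cite[Proposition 2.1]{GM1}, $\sigma_{\min}s^2+r_{\min}\le k(s)\le\sigma_{\max}s^2+r_{\max}$ for all $s$, where the extreme values of the coefficients do not depend on $\ep$. Since $k(\lambda)/\lambda\le k(1)$, both $\lambda$ and $k(\lambda)$ stay bounded as $\ep\to0$.

By \eqref{ric}, the $\ep$-periodic function $\sigma q$ has derivative at most $C$, so its oscillation is $O(\ep)$. As $q$ takes the value $-\lambda$, it is bounded uniformly in $\ep$. Hence $\ln\varphi_1$ has oscillation $O(\ep)$. The same argument applies to $\varphi_2$, $\hat\varphi_1$ and $\hat\varphi_2$. Now \eqref{flux} shows that $\hat\varphi_1\varphi_2/(\hat\varphi_2\varphi_1)\to\overline{\mu_u}/\overline{\mu_v}$ uniformly, and (a) holds for small $\ep$.

Theorem~\ref{t:conv} therefore applies in both situations. Let $\bu_0$ be front-like. If $t_n\to\infty$, $x_n\in L\mathbb Z$ and $x_n-X_R(t_n)\to-\infty$, then by \eqref{back} every limit of $\bu(t+t_n,x+x_n)$ is uniformly positive, and so equals $\bu^*$. Thus
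\[
\lim_{Y\to\infty}\ \limsup_{t\to\infty}\ \sup_{x\le X_R(t)-Y}|\bu(t,x)-\bu^*(x)|=0 .
\]
By \eqref{seq}, it follows that $\bP(x,z)\to\bu^*(x)$ uniformly as $z\to-\infty$. Together with \eqref{conv}, these two limits give uniform convergence on $\R$. For data that are steep on both sides, the same argument works on $x\ge0$, using Theorem~\ref{t:loc} and $c_L^*>0$.

In situation (i), uniqueness and invariance under all translations show that $\bP$ does not depend on $x$. By the second result quoted above, every wave of minimal speed is a critical front with some phase. It is therefore a translate of $\bP$.
\end{proof}

\end{document}
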